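\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Tl}{\mathcal{T}}
\newcommand{\Gram}{\operatorname{Gram}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}

\begin{document}

\title{Gonchar's Conjecture off the Diagonal of the Walsh Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\C$ be a continuum with connected complement, let $f$ be holomorphic inside the level curve of $E$ of index $R>1$, and let $\rho_{n,m}$ be the error of best rational approximation of type $(n,m)$ to $f$ on $E$. Gonchar conjectured, and Parfenov and Prokhorov proved, that $\liminf\rho_{n,n}^{1/n}\le R^{-2}$. We decide what becomes of this theorem on the other rays $m_n/n\to\theta\in(0,1)$ of the Walsh table. We prove that
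\[
\liminf_{n\to\infty}\rho_{n,m_n}^{1/n}\le(3/2)^{1-\theta}R^{-1-\theta},
\]
and that the factor $(3/2)^{1-\theta}$ cannot be replaced by $1$ for any $E$, $R$, or $\theta$. In fact, a single function violates the expected bound $R^{-n-m}$ exponentially throughout a prescribed sector of the table. For entire functions of finite order we obtain the sharp estimate on every ray.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The error of best rational approximation of type $(n,m)$ to a function $f$ on a compact set $E\subset\C$ is
\[
\rho_{n,m}=\rho_{n,m}(f;E):=\inf_{S\in\Rl_{n,m}}\|f-S\|_E,
\]
where $\Rl_{n,m}$ consists of the quotients $p/q$ with $\deg p\le n$ and $\deg q\le m$, and $\|\cdot\|_E$ is the supremum norm. These numbers form the \emph{Walsh table} of $f$. Throughout, $E$ is a continuum with connected complement and more than one point, and $\Psi$ maps $\{|w|>1\}$ conformally onto the complement of $E$ with $\Psi(\infty)=\infty$. For $R>1$ we denote by $G_R$ the interior of the curve $\Psi(\{|w|=R\})$, and by $H(G_R)$ the space of functions holomorphic in $G_R$.

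For $f\in H(G_R)$ the Bernstein--Walsh theorem \cite{Walsh} gives
\begin{equation}
\label{eq:BW}
\limsup_{n\to\infty}\rho_{n,0}^{1/n}\le R^{-1}.
\end{equation}
Lacunary series show that free poles need not improve this upper limit. A.~A.~Gonchar conjectured that they always square the rate along a subsequence:
\begin{equation}
\label{eq:Gon}
\liminf_{n\to\infty}\rho_{n,n}^{1/n}\le R^{-2}.
\end{equation}
This was proved by O.~G.~Parfenov \cite{Par}, and for arbitrary condensers by V.~A.~Prokhorov \cite{Pro93}. The resulting ``factor of 2'' is a central phenomenon of rational approximation; see \cite{GR,Rakh,BSY,Tref}.

The first row and the diagonal of the table are joined by the \emph{ray sequences}
\begin{equation}
\label{eq:ray}
0\le m_n\le n,\qquad \lim_{n\to\infty}m_n/n=\theta\in(0,1].
\end{equation}
A function of type $(n,m)$ has $n+m+1$ free parameters, so the natural bridge between \eqref{eq:BW} and \eqref{eq:Gon} is
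\begin{equation}
\label{eq:conj}
\liminf_{n\to\infty}\rho_{n,m_n}^{1/n}\le R^{-1-\theta}.
\end{equation}
The theory of widths suggests the same rate. Motivated by truncated Hankel operators, Prokhorov, E.~B.~Saff, and M.~Yattselev \cite{PSY} found the $n$-th root asymptotics of the Kolmogorov $m$-widths of unit balls of polynomials of degree $n$, extending the work of H.~Widom \cite{Wid}. For a level curve these widths behave like $R^{-m}$. The Hankel matrix attached to $\rho_{n,m}$ carries one such factor for its rows, one for its columns, and a factor $R^{-(n-m)}$ for its shift.

Ray sequences were studied by Prokhorov and Saff \cite{PS}, who bounded the lower limit in terms of a minimal energy problem; for entire functions see \cite{KPS}. As in \cite{Par,Pro93}, and in the recent work \cite{Pro26a,Pro26b} on rows, what is estimated is a product of errors along a diagonal $n-m=\mathrm{const}$. When $\theta<1$ such a diagonal crosses the ray instead of following it. Passing from the diagonal to the ray by monotonicity leads, for $G_R$, to the exponent
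\begin{equation}
\label{eq:kappa}
\kappa_\theta:=\theta+\sqrt{1-\theta+\theta^2},
\end{equation}
which is smaller than $1+\theta$. To our knowledge, \eqref{eq:conj} has been neither proved nor refuted for any $\theta\in(0,1)$.

We show that $1+\theta$ is the true exponent: \eqref{eq:conj} holds up to a factor less than $3/2$, whatever $E$, $R$, and $\theta$ are. We also show that \eqref{eq:conj} itself is false for every $E$, every $R$, and every $\theta\in(0,1)$. Thus Gonchar's conjecture is exactly true on the diagonal and on no ray between the diagonal and the first row.

Section \ref{sec:hankel} reduces the problem to singular values of Hankel matrices, and Section \ref{sec:main} states the results. Section \ref{sec:min} contains a minimum principle for products of singular values, from which the upper bound is deduced in Section \ref{sec:proof1}. Section \ref{sec:random} treats Pad\'e denominators of random series. They are used for the counterexample in Section \ref{sec:proof2} and for entire functions in Section \ref{sec:proof3}.

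\section{Hankel Matrices}
\label{sec:hankel}

Let $c=(c_k)_{k\in\Z}$ satisfy
\begin{equation}
\label{eq:c}
c_k=0\quad(k<0),\qquad \limsup_{k\to\infty}|c_k|^{1/k}<1.
\end{equation}
For $l\in\Z$ the matrix $H_l=H_l(c):=(c_{l+i+j})_{i,j\ge0}$ is a compact operator on $\ell^2$. We write $s_0\ge s_1\ge\cdots$ for singular values. For $n\in\Z$ and $m\ge0$ put
\[
\sigma_{n,m}=\sigma_{n,m}(c):=s_m(H_{n-m+1}),\qquad V_{n,m}:=\prod_{j=0}^{m-1}s_j(H_{n-m+1}),
\]
so that
\begin{equation}
\label{eq:ratio}
V_{n+1,m+1}=\sigma_{n,m}V_{n,m}.
\end{equation}
The sequence $(c_kr^k)$ is denoted by $c^r$. The two lemmas of this section are standard in substance; compare \cite{Par,PS,Ell}.

\begin{lemma}
\label{lem:basic}
The numbers $\sigma_{n,m}$ are nonincreasing in $n$ and in $m$. If $r>1$ and $M(r):=\sum|c_k|r^k<\infty$, then
\begin{equation}
\label{eq:horn}
V_{n,m}\le M(r)^m r^{-nm}.
\end{equation}
\end{lemma}
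\begin{proof}
The matrix $H_{l+1}$ is $H_l$ with one column deleted. Hence $s_{m+1}(H_l)\le s_m(H_{l+1})\le s_m(H_l)$, which is the first claim. Next, $H_l(c)=r^{-l}\Lambda H_l(c^r)\Lambda$ with $\Lambda=\operatorname{diag}(r^{-i})$, and $\|H_l(c^r)\|\le M(r)$. Horn's inequality for products of singular values gives $V_{n,m}\le M(r)^mr^{-lm-m(m-1)}$ with $l=n-m+1$.
\end{proof}

The Faber polynomials $F_k$ of $E$, and the Faber coefficients of a function $f$ holomorphic near $E$, are defined by
\begin{equation}
\label{eq:faber}
\frac{\Psi'(w)}{\Psi(w)-z}=\sum_{k\ge0}\frac{F_k(z)}{w^{k+1}},\qquad c_k(f):=\frac1{2\pi i}\oint_{|w|=r}\frac{f(\Psi(w))}{w^{k+1}}\,dw\quad(k\ge0),
\end{equation}
where $r>1$ is close to $1$. One has $\limsup\|F_k\|_E^{1/k}\le1$. The formula $f=\sum c_kF_k$ identifies $H(G_R)$ with the set of sequences satisfying $\limsup|c_k|^{1/k}\le1/R$; see \cite[Ch.~I]{Gaier}.

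\begin{lemma}
\label{lem:compare}
Let $f\in H(G_R)$, $c=c(f)$, and $1<r<R$. There is $C=C(E,r)$ such that
\[
\sigma_{n,m}(c)\le\rho_{n,m}(f;E)\le C\sigma_{n,m}(c^r),\qquad n\ge m\ge0.
\]
\end{lemma}
\begin{proof}
Put $l=n-m+1$. Let $S\in\Rl_{n,m}$ have $m'\le m$ finite poles, none of them on $E$. Let $q=\sum q_iw^i$ be the monic polynomial of degree $m'$ whose zeros are their preimages under $\Psi$. Then $q\cdot(S\circ\Psi)$ is holomorphic in $1<|w|<\infty$ and is $O(w^n)$ at infinity. So $\sum_iq_ic_{k-i}(S)=0$ for $k>n$. Since $q_0\ne0$, the matrix $H_l(c(S))$ has rank at most $m$. The entries of $H_l(c(f-S))$ are Fourier coefficients of the boundary values of $(f-S)\circ\Psi$, so this matrix has norm at most $\|f-S\|_E$. The first inequality follows.

By the Adamyan--Arov--Krein theorem \cite{AAK}, there is a Hankel matrix $(c'_{l+i+j})$ of rank at most $m$ whose distance from $H_l(c^r)$ is $\sigma_{n,m}(c^r)$. By Kronecker's theorem, $\sum_{k\ge0}c'_{l+k}w^k$ is a rational function of type $(m-1,m)$ with poles in $|w|>1$. Put $e_k=c_k$ for $k<l$ and $e_k=c_k'r^{-k}$ for $k\ge l$. Then $\sum e_kw^k\in\Rl_{n,m}$ and $|c_k-e_k|\le r^{-k}\sigma_{n,m}(c^r)$. By \eqref{eq:faber} and its derivatives in $w$, the substitution $w^k\mapsto F_k$ turns a principal part at $w_0$ into one of the same order at $\Psi(w_0)$. It also preserves the degree of the polynomial part. Hence $\sum e_kF_k\in\Rl_{n,m}$, and we may take $C=\sum r^{-k}\|F_k\|_E$.
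\end{proof}

\section{Main Results}
\label{sec:main}

Our first theorem gives the upper bound.

\begin{theorem}
\label{thm:1}
Let $f\in H(G_R)$, and let $\{m_n\}$ satisfy \eqref{eq:ray}. Then
\[
\liminf_{n\to\infty}\rho_{n,m_n}(f;E)^{1/n}\le\min\left\{(3/2)^{1-\theta}R^{-1-\theta},\ R^{-\kappa_\theta}\right\}.
\]
\end{theorem}

\begin{rem}
\begin{itemize}
\item[(a)] For $\theta=1$ this is \eqref{eq:Gon}.
\item[(b)] The new estimate is the first one. The second is an optimization of the product argument of \cite{Par,PS}, and we claim no novelty for it. It is included because it is the better one for $R$ close to $1$.
\end{itemize}
\end{rem}

The second theorem shows that a factor greater than $1$ in front of $R^{-1-\theta}$ is unavoidable.

\begin{theorem}
\label{thm:2}
For every compact set $\Theta\subset(0,1)$ there is $\eta>0$ with the following property. For every $E$ and every $R>1$ there is $f\in H(G_R)$ such that
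\[
\rho_{n,m}(f;E)\ge e^{\eta n\min\{1,\log R\}}R^{-n-m}
\]
for all sufficiently large $n$ and all $m$ with $m/n\in\Theta$.
\end{theorem}

To compare the two theorems, define the defect of \eqref{eq:conj} by
\[
K(\theta,R):=R^{1+\theta}\sup_{f\in H(G_R)}\liminf_{n\to\infty}\rho_{n,\lfloor\theta n\rfloor}(f;E)^{1/n}.
\]
Since $1+\theta-\kappa_\theta\le\theta(1-\theta)$, they determine the order of $\log K$ over the whole range of $R$.

\begin{corollary}
For each $\theta\in(0,1)$ there is $\eta_\theta>0$ such that, for all $E$ and $R>1$,
\[
\eta_\theta\min\{1,\log R\}\le\log K(\theta,R)\le(1-\theta)\min\{\log(3/2),\theta\log R\}.
\]
\end{corollary}

We do not find the exact value of $K(\theta,R)$. On the scale appropriate to entire functions a bounded defect is invisible, and there the answer is exact.

\begin{theorem}
\label{thm:3}
Let $f$ be an entire function of order at most $\varrho\in(0,\infty)$, and let $\{m_n\}$ satisfy \eqref{eq:ray}. Then
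\begin{equation}
\label{eq:entire}
\liminf_{n\to\infty}\frac{\log\rho_{n,m_n}(f;E)}{n\log n}\le-\frac{1+\theta}{\varrho}.
\end{equation}
There is an entire function of order $\varrho$ for which equality holds for all such sequences and all $\theta\in(0,1]$.
\end{theorem}

\begin{rem}
\begin{itemize}
\item[(a)] Inequality \eqref{eq:entire} holds on every compact set, since such a set lies in a disk.
\item[(b)] No regularity of the Taylor coefficients is assumed. For rapidly and smoothly decreasing coefficients much finer asymptotics are known \cite{LL}.
\end{itemize}
\end{rem}

\section{A Minimum Principle for the Walsh Table}
\label{sec:min}

In this section $c$ satisfies \eqref{eq:c}, and $L(n)$ stands either for $1$ or for $\log n$.

\begin{theorem}
\label{thm:aux}
Let $\theta\in(0,1]$ and $a,b>0$. Suppose that, as $n\to\infty$,
\begin{equation}
\label{eq:H1}
\log V_{n,m}\le-(b+o(1))\,nm\,L(n)
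\end{equation}
uniformly for $m/n$ in compact subsets of $(0,\infty)$, and
\begin{equation}
\label{eq:H2}
\log\sigma_{n,m}\ge-(a+o(1))\max\{n,m/\theta\}\,L(n)
\end{equation}
uniformly for $m/n$ in bounded subsets of $[0,\infty)$. If $L(n)=\log n$, then $a\ge(1+\theta)b$. If $L(n)=1$, then
\[
a\ge(1+\theta)b-(1-\theta)\log(3/2)\qquad\text{and}\qquad a\ge\kappa_\theta b.
\]
\end{theorem}

Hankel determinants satisfy the Desnanot--Jacobi identity, also known as the discrete Toda equation \cite{Hir}. It links neighboring diagonals of the table. Products of singular values satisfy no such identity, so we first replace $V_{n,m}$ by a comparable supremum of Hankel determinants. The twisting used for this purpose is familiar from the theory of tau functions \cite{SW}.

For $u=\sum u_i\zeta^i$ and $v=\sum v_j\zeta^j$ in the Hardy space $H^2$, put $B_l(u,v):=\sum c_{l+i+j}u_iv_j$. With $l=n-m+1$, the norm of the $m$-th exterior power of $H_l$ is $V_{n,m}$. Therefore, for any $m$-tuples $(u^i)$ and $(v^j)$ in $H^2$,
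\begin{equation}
\label{eq:gram}
|\det(B_l(u^i,v^j))|\le V_{n,m}\big(\Gram(u^i)\Gram(v^j)\big)^{1/2},
\end{equation}
where $\Gram$ is the Gram determinant.

Call a polynomial $q$ \emph{admissible} if $q(0)=1$ and $q$ has no zeros in $|\zeta|\le1$. Let $\Gamma_m(q)$ be the Gram determinant of the functions $\zeta^i/q$, $0\le i<m$, with $\Gamma_0=1$. The ratio $\Gamma_{m+1}(q)/\Gamma_m(q)$ is the squared distance from $1/q$ to the span of $\zeta/q,\dots,\zeta^m/q$. Evaluation at $0$ shows that it is at least $1$, and it equals $1$ if $m\ge\deg q$. Thus $\Gamma(q):=\Gamma_{\deg q}(q)=\max_m\Gamma_m(q)$. Define
\[
\tau_{n,m}:=\sup_{q,\tilde q}\frac{\big|\det\big(B_{n-m+1}(\zeta^i/q,\zeta^j/\tilde q)\big)_{0\le i,j<m}\big|}{(\Gamma(q)\Gamma(\tilde q))^{1/2}},
\]
where $q$ and $\tilde q$ run over the admissible polynomials of all degrees. The essential point is that the denominator does not depend on $n$ or $m$.

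\begin{lemma}
\label{lem:tau}
Let $m\ge2$ and $l=n-m+1$. Then
\begin{equation}
\label{eq:toda}
\tau_{n,m}^2\le\tau_{n-1,m}\tau_{n+1,m}+\tau_{n,m-1}\tau_{n,m+1}.
\end{equation}
Moreover, $\tau_{n,m}\le V_{n,m}$. If $N\ge2$ and $\sum_{k\ge l+N}|c_k|\le\sigma_{n,m}/2$, then $V_{n,m}\le(8N)^m\tau_{n,m}$.
\end{lemma}
\begin{proof}
Fix $q$ and $\tilde q$, write $1/(q\tilde q)=\sum e_j\zeta^j$, and put $c_k^*=\sum_je_jc_{k+j}$. The determinant in the definition of $\tau_{n,m}$ is $D_{n,m}=\det(c^*_{l+i+j})_{0\le i,j<m}$. The Desnanot--Jacobi identity reads
\[
D_{n,m}^2=D_{n-1,m}D_{n+1,m}-D_{n,m-1}D_{n,m+1}.
\]
Dividing by $\Gamma(q)\Gamma(\tilde q)$ and taking suprema gives \eqref{eq:toda}. The inequality $\tau_{n,m}\le V_{n,m}$ follows from \eqref{eq:gram}.

For the reverse estimate let $r^2=1-1/N$, $H'=(r^{i+j}c_{l+i+j})$, and $k_x(\zeta)=1/(1-x\zeta)$. Let $x_1,\dots,x_m$ be distinct points with $|x_i|=r$, and put $q=\prod(1-x_i\zeta)$. The functions $k_{x_i}$ span the same space as the functions $\zeta^i/q$, $0\le i<m$, and $\Gamma_m(q)=\Gamma(q)$. Also, $\Gram(k_{x_i})\le\prod\|k_{x_i}\|^2=N^m$. After a change of basis we get
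\[
|\det(B_l(k_{x_i},k_{y_j}))|\le N^m\tau_{n,m}\qquad\text{whenever }|x_i|=|y_j|=r.
\]
The kernel $B_l(k_x,k_y)=\sum c_{l+i+j}x^iy^j$ on the circle of radius $r$, with normalized arc length, has the same singular values as $H'$. By the Cauchy--Binet formula, the mean square of the last determinant is $(m!)^2$ times the $m$-th elementary symmetric function of the numbers $s_j(H')^2$. Hence $\prod_{j<m}s_j(H')\le N^m\tau_{n,m}$.

Let $H''$ be the $N\times N$ section of $H_l$. Then $s_j(H'')\le r^{-2(N-1)}s_j(H')\le4s_j(H')$. Schur's test gives $\|H_l-H''\|\le\sum_{k\ge l+N}|c_k|\le s_m(H_l)/2$. So $s_j(H_l)\le2s_j(H'')\le8s_j(H')$ for $j<m$.
\end{proof}

Assume from now on the hypotheses of Theorem \ref{thm:aux}. We have $V_{n,m}\ge\sigma_{n,m}^m$, and by \eqref{eq:c} and \eqref{eq:H2} Lemma \ref{lem:tau} applies with $N=n^2$. Thus, uniformly for $m/n$ in compact subsets of $(0,\infty)$,
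\begin{equation}
\label{eq:U}
U_{n,m}:=-\log\tau_{n,m}=-\log V_{n,m}+O(n\log n)=O(n^2L(n)).
\end{equation}
For $y>0$ define
\[
W(y):=\liminf_{n\to\infty,\ m/n\to y}\frac1{n^2}\left(\frac{U_{n,m}}{L(n)}-b\,nm\right).
\]
This function is finite and lower semicontinuous, and it is nonnegative by \eqref{eq:H1}. We compare it with a quadratic barrier, in the manner of the theory of viscosity solutions \cite{CIL}.

\begin{lemma}
\label{lem:barrier}
Suppose that $W(\theta)>0$. Let $\alpha>0$ and $\beta=\alpha\theta+W(\theta)^{1/2}$. If $L(n)=1$, assume in addition that $e^{-2\alpha^2}+e^{-2\beta^2}<1$. Then
\[
W(y)\ge(\beta-\alpha y)^2,\qquad\theta\le y\le\beta/\alpha.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the maximum of the upper semicontinuous function $((\beta-\alpha y)^2-W(y))/y$ on $[\theta,\beta/\alpha]$, and suppose that $\mu>0$. The function is nonpositive at both endpoints, so the maximum is attained at an interior point $y_0$. By compactness,
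\[
X_{n,m}:=\frac{U_{n,m}}{L(n)}-b\,nm-(\beta n-\alpha m)^2+\mu\,nm\ge-o(n^2)
\]
uniformly for $m/n\in[\theta,\beta/\alpha]$. Moreover, $X_{n_0,m_0}=o(n_0^2)$ along some sequence of points $(n_0,m_0)$ with $n_0\to\infty$ and $m_0/n_0\to y_0$.

Fix $\delta>0$ so small that the squares $|n-n_0|,|m-m_0|\le\delta n_0$ eventually lie in the sector $\theta<m/n<\beta/\alpha$. By \eqref{eq:U}, replacing $L(n)$ by $L_0:=L(n_0)$ changes $X_{n,m}$ on such a square by $o(n_0^2)$. Make this replacement, fix a small $\varepsilon>0$, and consider
\[
X_{n,m}+\varepsilon\big((n-n_0)^2+(m-m_0)^2\big).
\]
This function is $o(n_0^2)$ at the center of the square and at least $(\varepsilon\delta^2-o(1))n_0^2$ at the outermost lattice points. Hence it attains its minimum at an interior lattice point $(n,m)$, where its second differences in $n$ and in $m$ are nonnegative. The corresponding differences of $nm$ vanish, so
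\begin{align*}
U_{n+1,m}-2U_{n,m}+U_{n-1,m}&\ge2(\beta^2-\varepsilon)L_0,\\
U_{n,m+1}-2U_{n,m}+U_{n,m-1}&\ge2(\alpha^2-\varepsilon)L_0.
\end{align*}
Now \eqref{eq:toda} yields $1\le e^{-2(\beta^2-\varepsilon)L_0}+e^{-2(\alpha^2-\varepsilon)L_0}$. This is false for small $\varepsilon$ and large $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Take $\alpha$ and $\beta$ as in Lemma \ref{lem:barrier} if $W(\theta)>0$, and take $\alpha=\beta=0$ otherwise. In both cases $W(y)\ge(\beta-\alpha y)^2$ in a right neighborhood of $\theta$, with equality at $\theta$.

Let $(n,m)$ run through a sequence realizing the lower limit $W(\theta)$. Let $\delta>0$ be small and $s=\lfloor\delta n\rfloor$. By \eqref{eq:ratio}, \eqref{eq:H2}, and \eqref{eq:U},
\[
U_{n+s,m+s}-U_{n,m}\le\big(a\delta(1+\delta/\theta)+o(1)\big)n^2L(n).
\]
On the other hand, $(m+s)/(n+s)\to(\theta+\delta)/(1+\delta)\ge\theta$. Therefore
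\begin{multline*}
a\delta(1+\delta/\theta)\ge b\big((1+\delta)(\theta+\delta)-\theta\big)\\
+\big(\beta(1+\delta)-\alpha(\theta+\delta)\big)^2-(\beta-\alpha\theta)^2 .
\end{multline*}
Dividing by $\delta$ and letting $\delta\to0$, we obtain
\begin{equation}
\label{eq:key}
a\ge(1+\theta)b-2(\beta-\alpha\theta)(\alpha-\beta).
\end{equation}
If $W(\theta)=0$, this says that $a\ge(1+\theta)b$. If $W(\theta)>0$ and $L(n)=\log n$, we reach the same conclusion by letting $\alpha\to0$.

If $W(\theta)>0$ and $L(n)=1$, let $\alpha$ decrease to the value at which $x=\sqrt2\,\alpha$ and $y=\sqrt2\,\beta$ satisfy $e^{-x^2}+e^{-y^2}=1$. The term subtracted in \eqref{eq:key} becomes $(y-\theta x)(x-y)$, where $y>\theta x$. It is nonpositive if $x\le y$, and it is at most $(1-\theta)y(x-y)$ if $x>y$. Put $\lambda=\log(3/2)$. We use the inequalities $1-e^{-t}\ge te^{-t/2}$ and $\log t\le t-1$, together with the numerical fact $-1-2\log\lambda<0.806<2\lambda$. They give
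\[
x^2\le\frac{y^2}2-\log y^2\le\frac{y^2}2+\frac{\lambda^2}{y^2}-1-2\log\lambda\le\Big(y+\frac\lambda y\Big)^2.
\]
Hence $y(x-y)\le\lambda$, and $a\ge(1+\theta)b-(1-\theta)\log(3/2)$.

It remains to show that $a\ge\kappa_\theta b$, and we may assume that $\theta<1$. Write $\kappa=\kappa_\theta\ge1$, $l=\lfloor(1-\theta)N\rfloor$, and $m=\lfloor\theta\kappa N\rfloor$. Apply \eqref{eq:H1} and \eqref{eq:H2} to $V_{l-1+m,m}=\prod_{j<m}\sigma_{l-1+j,j}$, and let $N\to\infty$. We get
\[
b\theta\kappa(1-\theta+\theta\kappa)\le a\int_0^{\theta\kappa}\max\{1-\theta+t,\,t/\theta\}\,dt=\frac{a\theta}2(1-\theta+\kappa^2).
\]
Since $\kappa^2=2\theta\kappa+1-\theta$, this reduces to $b\kappa\le a$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $a>0$ be any number such that $\rho_{n,m_n}\ge e^{-an}$ for all large $n$. If there is no such number, the lower limit is $0$. Fix $1<r<R$ and consider the sequence $c(f)^r$. By \eqref{eq:horn} it satisfies \eqref{eq:H1} with $L=1$ and $b=\log(R/r)$.

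Given $(n,m)$, there is $n'\ge n$ with $m_{n'}\ge m$ and $n'\le(1+o(1))\max\{n,m/\theta\}$. Lemmas \ref{lem:basic} and \ref{lem:compare} give
\[
\sigma_{n,m}\ge\sigma_{n',m_{n'}}\ge C^{-1}e^{-an'},
\]
which is \eqref{eq:H2}. Applying Theorem \ref{thm:aux} and letting $r\to1$, we find that $e^{-a}$ is at most the asserted bound.
\end{proof}

\section{Some Properties of Random Pad\'e Denominators}
\label{sec:random}

We write $[F]_j$ for the coefficient of $z^j$ in a power series $F$. Let $\{\beta_\iota\}$ be a countable family of nonzero polynomials, called \emph{atoms}, and let $k_\iota$ be the order of $\beta_\iota$ at the origin. We assume that $k_\iota\le T$ for only $O(T^2)$ indices, and that the family contains a nonzero multiple of every monomial. Let $\xi_\iota$ be independent and uniformly distributed in the unit disk, and put
\[
g(z)=\sum_\iota\xi_\iota\beta_\iota(z)=\sum_{k\ge0}b_kz^k.
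\]

For $n\ge m\ge0$ we use the notation
\[
l=n-m+1,\qquad T=n+m+1,\qquad B_{n,m}=(b_{l+i+j})_{0\le i,j\le m}.
\]
Conditionally on the coefficients of the other atoms, the monomial atoms make the $b_k$ independent with densities. So almost surely all the matrices $B_{n,m}$ are nonsingular. Let $v=(v_0,\dots,v_m)$ be the vector with $v_m=1$ for which the first $m$ entries of $B_{n,m}v$ vanish. Put
\[
h:=v^{\mathsf T}B_{n,m}v=\frac{\det B_{n,m}}{\det B_{n-1,m-1}},\qquad Q_{n,m}(z):=h^{-1/2}\sum_{i=0}^mv_{m-i}z^i,
\]
with either choice of the square root, and with the denominator equal to $1$ if $m=0$. Thus $Q_{n,m}$ is a normalized Pad\'e denominator of $g$:
\begin{equation}
\label{eq:pade}
[Q_{n,m}g]_j=0,\qquad n<j<T.
\end{equation}
Anti-concentration of determinants has been applied to random Pad\'e approximants in \cite{DV}. We need it in the form of a bound for logarithmic derivatives.

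\begin{lemma}
\label{lem:logder}
Almost surely there is a constant $C$ such that
\[
\big|[Q_{n,m}^2\beta_\iota]_T\big|\le CT^7\qquad\text{for all }n\ge m\ge0\text{ and all }\iota.
\]
\end{lemma}
\begin{proof}
The last entry of $\partial v/\partial\xi_\iota$ is zero, and the other entries of $B_{n,m}v$ are zero. Hence
\[
\frac1h\frac{\partial h}{\partial\xi_\iota}=\frac1h\,v^{\mathsf T}\frac{\partial B_{n,m}}{\partial\xi_\iota}\,v=[Q_{n,m}^2\beta_\iota]_T.
\]
As a function of $\xi_\iota$ alone, $h$ is rational with at most $2m+1\le T$ finite zeros and poles. The expectation of $|\xi_\iota-z|^{-1}$ is at most $2$ for every $z\in\C$. So the expected modulus of the logarithmic derivative is at most $2T$, and it exceeds $T^7$ with probability at most $2T^{-6}$. For a given $T$ there are $O(T^3)$ triples $(n,m,\iota)$ with $k_\iota\le T$, and the expression vanishes for the other triples. The Borel--Cantelli lemma completes the proof.
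\end{proof}

\begin{lemma}
\label{lem:inverse}
Let $R\ge1$, and suppose that $c_k=b_kR^{-k}$ satisfies \eqref{eq:c}. Then
\[
\frac1{\sigma_{n,m}(c)}\le\sum_{j=0}^mR^{T-2j}\max_{|z|=1/R}|Q_{n-j,m-j}(z)|^2,\qquad n\ge m\ge0.
\]
\end{lemma}
\begin{proof}
Let $v^j\in\C^{m+1}$ be the coefficient vector of the polynomial $\zeta^{m-j}Q_{n-j,m-j}(1/\zeta)$. Then $(v^i)^{\mathsf T}B_{n,m}v^j=\delta_{ij}$, whence $B_{n,m}^{-1}=\sum_jv^j(v^j)^{\mathsf T}$. The section of $H_l(c)$ of size $m+1$ is $R^{-l}\Lambda B_{n,m}\Lambda$, where $\Lambda=\operatorname{diag}(R^{-i})$. Its inverse has norm at most $R^l\sum_j\|\Lambda^{-1}v^j\|^2$. By Parseval's identity, this is at most the right-hand side in the lemma. Finally, $\sigma_{n,m}(c)$ is at least the smallest singular value of this section.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
\label{sec:proof2}

The heart of the proof is the following statement.

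\begin{proposition}
\label{prop:Q}
For every interval $\Theta=[\theta_1,\theta_2]\subset(0,1)$ there are $\eta_0,r_0>0$ and a series $g=\sum b_kz^k$, with $b_k=O(k^2)$ and all $B_{n,m}$ nonsingular, such that
\begin{equation}
\label{eq:crude}
\max_{|z|\le1}|Q_{n,m}(z)|^2=O(T^8e^T),\qquad n\ge m\ge0,
\end{equation}
and, for all large $n$ and all $m$ with $m/n\in\Theta$,
\begin{equation}
\label{eq:gain}
\max_{|z|\le r_0}|Q_{n,m}(z)|^2\le e^{-\eta_0n}.
\end{equation}
\end{proposition}

We construct a random series that looks lacunary near each point $t$ of the unit circle, with gaps that move along a logarithmic spiral as $t$ varies. A gap makes $Q_{n,m}$ large near $t$ for some $(n,m)$ and small for others. The spiral averages these effects over the circle, and we arrange that the average is favorable. The design was suggested by the partial theta function, whose Pad\'e approximants were analyzed by D.~S.~Lubinsky and Saff \cite{LS}, and by the Hardy--Littlewood series $\sum e^{ik\log k}z^k$ \cite[Ch.~V]{Zyg}. Neither is used in the proof.

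\subsection*{The gaps}
For $\lambda,\theta\in(0,1)$ put
\[
I_\lambda(\theta):=\frac{(\lambda-\theta)_+-\min\{\theta,(\lambda-\theta)_+/\lambda\}}{1+\lambda}.
\]
This is a continuous function of $\theta$, negative on $(\lambda/2,\lambda)$ and zero on $[\lambda,1)$. Choose
\[
\theta_1=\lambda_0<\lambda_1<\dots<\lambda_{p-1}\le\theta_2<\lambda_p<1,\qquad\lambda_i<2\lambda_{i-1}.
\]
There are weights $a_1,\dots,a_p\in(0,1]$ such that
\begin{equation}
\label{eq:I}
I(\theta):=\sum_{i=1}^pa_iI_{\lambda_i}(\theta)<0,\qquad\theta\in\Theta.
\end{equation}
Indeed, $I_{\lambda_p}<0$ on $[\lambda_{p-1},\theta_2]$. If $\sum_{j>i}a_jI_{\lambda_j}$ is negative on $[\lambda_i,\theta_2]$, it is negative on a slightly larger interval. Adding a large multiple of $I_{\lambda_i}$ then makes it negative on $[\lambda_{i-1},\theta_2]$. We continue down to $i=1$ and rescale the weights.

Let $\gamma=(1-\theta_2)/2$ and $q=16/\gamma$. The \emph{gaps at} $t=e^{i\varphi}$ are the intervals
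\[
(u,u'),\qquad u=q^{\,j+p\varphi/2\pi},\quad u'=(1+\lambda_i)u\qquad(j\in\Z),
\]
where the \emph{type} $i\in\{1,\dots,p\}$ is congruent to $j$ modulo $p$. This family of intervals depends only on $t$. Given a small parameter $A>0$, we call $a=Aa_iu$ the \emph{depth} of the gap. Let $w(k,t)$ be the depth of the gap at $t$ that contains $k$, and let $w(k,t)=0$ if there is none.

\subsection*{The series}
Let $\Tl$ be the set of roots of unity of order $\lceil1/A\rceil$, and put $\chi_t(z)=(1+\bar tz)/2$. As atoms we take the monomials $e^{-k}z^k$, $k\ge0$, and the polynomials
\begin{equation}
\label{eq:atoms}
e^{-w(k,t)}z^k\chi_t(z)^d,\qquad k\ge1,\quad t\in\Tl,\quad d\in\Z\cap[A^{1/2}k,A^{1/4}k].
\end{equation}
Let $g$ be the corresponding random series of Section \ref{sec:random}. The moduli of the coefficients of each atom sum to at most $1$, so $b_k=O(k^2)$. Lemma \ref{lem:logder}, applied to the monomial atoms, gives \eqref{eq:crude}.

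Suppose that $|z|=e^s$ with $|s|\le1$, and let $\phi\in[0,\pi]$ be the angle between $z$ and $t$. From $|2\chi_t(z)|^2=(1+e^s)^2-4e^s\sin^2(\phi/2)$ we get
\begin{equation}
\label{eq:chi}
|\chi_t(z)|\le e^{|s|-\phi^2/30},\qquad\text{and}\qquad|\chi_t(z)|\ge e^{-|s|-\phi^2}\quad\text{if }\phi\le1.
\end{equation}

We shall first choose $\varepsilon\in(0,1/4)$ with $\varepsilon\le\min a_i$, depending only on $\Theta$, and then choose $A$ small. Put
\[
\delta=A^{1/8},\qquad x=4A/\varepsilon,\qquad y=\varepsilon A/4.
\]
Let $Z_n$ consist of $n^2$ equally spaced points on each of the circles $|z|=e^{-x}$ and $|z|=e^y$. Almost surely, for all large $n$, all intervals $J\subset[0,2n]$, and all $z\in Z_n$,
\begin{equation}
\label{eq:anti}
\Big|\sum_{k_\iota\in J}\xi_\iota\beta_\iota(z)\Big|\ge n^{-3}\max_{k_\iota\in J}|\beta_\iota(z)|.
\end{equation}
Indeed, conditioning on all variables except the coefficient of the largest atom shows that each of these $O(n^4)$ inequalities fails with probability at most $n^{-6}$. We fix a realization for which \eqref{eq:anti} and Lemma \ref{lem:logder} hold.

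\subsection*{A local estimate}
Below, $C$ and $c$ are positive constants that depend only on $\Theta$ and $\varepsilon$. The parameter $A$ is small in terms of $\Theta$ and $\varepsilon$, and $n$ is large in terms of everything else. We write
\[
X\lesssim Y\qquad\text{if}\qquad X\le Ye^{CA\delta n}.
\]
Powers of $n$ are absorbed by this notation. A quantity is \emph{negligible} if it is at most $\exp(-cA^{3/4}n)$. It remains negligible after multiplication by $e^{CAn}$. The supremum norm on $|z|=e^s$ is denoted by $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$.

Let $m/n\in\Theta$ and $Q=Q_{n,m}$. By the choice of $q$, at most one gap at $t$ meets $[\gamma n/2,4n]$. We denote it by $(u,u')$ and its depth by $a$, so that $a\le4An$. If there is no such gap, we put $a=0$. Define
\[
F(t):=\begin{cases}a,&\text{if }u<n\text{ and }T<u',\\-a,&\text{if }\max\{n,u+m\}<u'<T,\\0,&\text{otherwise}.\end{cases}
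\]
Call $t$ \emph{exceptional} if the gap exists and one of the numbers
\[
|u-n|,\quad|u-T|,\quad|u'-n|,\quad|u'-T|,\quad|u'-u-m|
\]
is at most $\varepsilon n$.

\begin{lemma}
\label{lem:local}
We have $\|Q\|^2\lesssim e^{4An}$. If $t\in\Tl$ is not exceptional, $|z|=e^{-x}$, and the angle between $z$ and $t$ is at most $\pi A$, then
\[
|Q(z)|^2\lesssim e^{F(t)+2\varepsilon An}.
\]
\end{lemma}
\begin{proof}
Let $t\in\Tl$, $\nu=\lfloor A^{1/3}n\rfloor$, and $P=\chi_t^\nu Q$. Then $\deg P\le m+\nu\le n$. For $0\le j\le2(m+\nu)$ the number $k=T-j$ lies in $[\gamma n,2n]$, so $d=2\nu$ is allowed in \eqref{eq:atoms}. Lemma \ref{lem:logder} therefore gives
\begin{equation}
\label{eq:P2}
|[P^2]_j|\lesssim e^{w(T-j,t)},\qquad\text{and in particular}\qquad\|P\|^2\lesssim e^a.
\end{equation}
By \eqref{eq:chi}, $|Q(z)|\lesssim|P(z)|$ if $e^{-x}\le|z|\le1$ and the angle between $z$ and $t$ is at most $\pi A$. Letting $t$ run over $\Tl$, we obtain $\|Q\|^2\lesssim e^{4An}$. Consequently $\|Q\|_s\le e^{CAn}$ for $|s|\le x$. Using \eqref{eq:chi} again, we see that
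\begin{equation}
\label{eq:off}
P(z)\text{ is negligible if }\big|\log|z|\big|\le x\text{ and the angle between $z$ and $t$ exceeds }\delta.
\end{equation}

Now let $t$ be nonexceptional. It suffices to prove that
\[
\|P\|_{-x}^2\lesssim e^{F(t)+2\varepsilon An}.
\]
If $F(t)=a$, which includes the case when there is no gap, this follows from \eqref{eq:P2}. If $T\notin(u,u')$, then $w(T-j,t)=0$ for $0\le j\le\varepsilon n$, and \eqref{eq:P2} gives
\[
\|P\|_{-x}^2\lesssim1+e^{a-x\varepsilon n}\lesssim1.
\]
Two cases remain:
\[
\text{(I)}\quad\max\{n,u+m\}<u'<T;\qquad\qquad\text{(II)}\quad n<u<T<u'.
\]
In both, all the inequalities hold with margin $\varepsilon n$.

Choose $\Delta=C\delta n$ so that, for every $t'$ within angle $2\delta$ of $t$, the corresponding gap at $t'$ contains $[u+\Delta,u'-\Delta]$ and is contained in $(u-\Delta,u'+\Delta)$. Its depth is at least $a-CA\delta n$. Split the terms $\xi_\iota\beta_\iota$ with $k_\iota\le T$ into three sums $g^-$, $g^0$, and $g^+$, according as
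\[
k_\iota<u+\Delta,\qquad u+\Delta\le k_\iota\le u'-\Delta,\qquad\text{or}\qquad k_\iota>u'-\Delta.
\]
These sums are polynomials of degree $O(n)$. We have $\|g^\pm\|\lesssim1$ and $\deg g^-\le u+C\delta n$. By \eqref{eq:pade},
\begin{equation}
\label{eq:orth}
[P(g^-+g^0+g^+)]_j=0,\qquad n+\nu<j<T.
\end{equation}

Consider an atom $\beta$ occurring in $g^0$. If it is one of the monomial atoms, or if its parameter $t'$ is within angle $2\delta$ of $t$, then $\|\beta\|\lesssim e^{-a}$. Otherwise every point of the unit circle is at angle more than $\delta$ from $t$ or from $t'$. As $\min\{\nu,d\}\ge cA^{1/2}n$, it follows from \eqref{eq:chi} that $\|P\beta\|\le\|Q\|\,\|\chi_t^\nu\chi_{t'}^d\|$ is negligible. Hence
\begin{equation}
\label{eq:g0}
\|Pg^0\|\lesssim e^{-a}\max\{\|P\|,1\}.
\end{equation}

Next let $z\in Z_n$ be within angle $\delta$ of $t$, and let $t'\in\Tl$ be nearest to $z$. The integers $k=\lfloor u-\Delta\rfloor$ and $k=\lceil u'+\Delta\rceil$ lie in no gap at $t'$. The atoms with these parameters occur in $g^-$ and, in case (I), in $g^+$, respectively. By \eqref{eq:chi} and \eqref{eq:anti},
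\begin{equation}
\label{eq:ell}
|z|^u\lesssim|g^-(z)|,\qquad\text{and in case (I)}\qquad|z|^{u'}\lesssim|g^+(z)|.
\end{equation}
We also note that, by Bernstein's inequality, the maximum of $|P|$ on either circle of $Z_n$ is at most twice its maximum over the points of $Z_n$ on that circle.

\emph{Case} (I). The coefficients $[Pg^+]_j$ vanish for $j\le u'-\Delta$. If $u'-\Delta<j<T$, then $j$ exceeds both $n+\nu$ and $\deg(Pg^-)$. For these $j$, relations \eqref{eq:orth}, \eqref{eq:g0}, and \eqref{eq:P2} give
\[
|[Pg^+]_j|=|[Pg^0]_j|\lesssim e^{-a/2}.
\]
For $j\ge T$ we have $|[Pg^+]_j|\lesssim\|P\|\lesssim e^{a/2}$. Since $x(T-u')\ge4An\ge a$, we conclude that
\[
\|Pg^+\|_{-x}\lesssim e^{-xu'-a/2}+e^{-xT+a/2}\lesssim e^{-xu'-a/2}.
\]
By \eqref{eq:ell} and \eqref{eq:off}, $|P|\lesssim e^{-a/2}$ at every point of $Z_n$ on the inner circle. Therefore $\|P\|_{-x}^2\lesssim e^{-a}$, as required.

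\emph{Case} (II). Here $g^+=0$ and $F(t)=0$. Put $M=\|P\|$ and $D=T-u\in[\varepsilon n,n]$. We shall show that $M^2<e^{2\varepsilon An}$. Suppose, on the contrary, that $M^2\ge e^{2\varepsilon An}=e^{8yn}$. The coefficients of $P^2$ are at most $M^2$, and by \eqref{eq:P2} those with $j>D$ are $\lesssim1$. Hence
\[
\|P\|_{4y}^2\lesssim M^2e^{4yD}+e^{8yn}\lesssim M^2e^{4yD}.
\]
Also, $\|g^-\|_{4y}\lesssim e^{4yu}$. We estimate the coefficients of $Pg^-$ in three ranges. In the first we use Cauchy's inequality on the unit circle, in the second \eqref{eq:orth} and \eqref{eq:g0}, and in the third Cauchy's inequality on $|z|=e^{4y}$:
\[
|[Pg^-]_j|\lesssim\begin{cases}M,&j\le n+\nu,\\Me^{-a},&n+\nu<j<T,\\Me^{2yD+4y(u-j)},&j\ge T.\end{cases}
\]
Summing on the circle $|z|=e^y$, we obtain
\[
\|Pg^-\|_y\lesssim Me^{yu}\big(e^{-y(u-n)}+e^{-a+yD}+e^{-yD}\big)\lesssim Me^{yu-y\varepsilon n}.
\]
Here we used that $a\ge An\min a_i\ge4yn$.

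On the other hand, some $z\in Z_n$ with $|z|=e^y$ satisfies $|P(z)|\ge M/2\ge1/2$. By \eqref{eq:off} this point is within angle $\delta$ of $t$, and then $Me^{yu}\lesssim|P(z)g^-(z)|$ by \eqref{eq:ell}. Thus $e^{y\varepsilon n}\lesssim1$, that is, $\varepsilon^2/4\le C\delta$. This is false for small $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
It remains to prove \eqref{eq:gain}. Put $\theta=m/n$. As $\varphi$ runs over $[0,2\pi)$, the left endpoints $u$ of the gaps of type $i$ sweep out $(0,\infty)$ exactly once, and $d\varphi/2\pi=du/(pu\log q)$. For a gap of type $i$,
\begin{align*}
F&=Aa_iu&&\text{if}\quad\frac{T}{1+\lambda_i}<u<n,\\
F&=-Aa_iu&&\text{if}\quad\max\Big\{\frac n{1+\lambda_i},\frac m{\lambda_i}\Big\}<u<\frac T{1+\lambda_i},
\end{align*}
and $F=0$ otherwise. The lengths of these two ranges differ by $nI_{\lambda_i}(\theta)+O(1)$. Hence
\[
\frac1{2\pi}\int_0^{2\pi}F(e^{i\varphi})\,d\varphi=\frac{An}{p\log q}\big(I(\theta)+O(1/n)\big).
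\]
The total variation of $F$ is at most $CAn$, so its mean over $\Tl$ differs from this integral by at most $CA^2n$. The exceptional points fill a bounded number of arcs, of total length at most $C_0\varepsilon$, where $C_0$ depends only on $\Theta$.

Divide the circle $|z|=e^{-x}$ into equal arcs centered at the directions $t\in\Tl$. By Lemma \ref{lem:local} and the maximum principle, $\log|Q|^2$ is majorized on this circle by a step function $Y$ with $|Y|\le5An$ whose mean is at most
\[
An\Big(\frac{\max_\Theta I}{p\log q}+C_1\varepsilon+C\delta\Big).
\]
Here $C_1$ depends only on $\Theta$. In view of \eqref{eq:I}, we can fix $\varepsilon$ and then $A$ so that this mean is at most $-2\eta_0n$ for some $\eta_0>0$. Inside the circle, the subharmonic function $\log|Q|^2$ does not exceed the Poisson integral of $Y$. For $|z|\le r_0$ the Poisson kernel is $1+O(r_0)$, so \eqref{eq:gain} holds if $r_0$ is small enough.
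\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:compare}, it suffices to find a sequence with $\limsup|c_k|^{1/k}\le1/R$ whose numbers $\sigma_{n,m}$ obey the asserted lower bound. We then take $f=\sum c_kF_k$.

Choose closed intervals $\Theta',\Theta''\subset(0,1)$ such that $\Theta$ lies in the interior of $\Theta'$ and $\Theta'$ lies in the interior of $\Theta''$. Apply Proposition \ref{prop:Q} to $\Theta''$. There is $\varepsilon_1\in(0,1/2)$ such that $(m-j)/(n-j)\in\Theta''$ whenever $m/n\in\Theta'$ and $0\le j\le\varepsilon_1n$.

Let $R>1/r_0$ and $c_k=b_kR^{-k}$. In Lemma \ref{lem:inverse} we use \eqref{eq:gain} for $j\le\varepsilon_1n$ and \eqref{eq:crude} for the remaining $j$. For $m/n\in\Theta'$ and large $n$ this gives
\[
\frac1{\sigma_{n,m}(c)}\le(m+1)R^{n+m+1}\big(e^{-\eta_0n/2}+R^{-2\varepsilon_1n}e^{3n}\big).
\]
Hence there is $R_0>1$, depending only on $\Theta$, such that for $R\ge R_0$
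\begin{equation}
\label{eq:largeR}
\sigma_{n,m}(c)\ge e^{\eta_0n/3}R^{-n-m},\qquad m/n\in\Theta',\quad n\text{ large}.
\end{equation}

Now let $1<R<R_0$ and $N=\lceil\log R_0/\log R\rceil$. Let $c$ be the sequence just constructed for $R^N$. Put $\tilde c_{Nk}=c_k$, and put $\tilde c_k=0$ if $N\nmid k$. Then $\limsup|\tilde c_k|^{1/k}\le1/R$. Sorting rows and columns by their residues modulo $N$ splits $H_l(\tilde c)$ into a direct sum of $N$ matrices $H_{l'}(c)$ with $|l'-l/N|\le2$. If $m'=\lfloor m/N\rfloor$, then $N(m'+1)\ge m+1$. Therefore
\[
\sigma_{n,m}(\tilde c)\ge\min_{l'}s_{m'}(H_{l'}(c))=\sigma_{n',m'}(c)\qquad\text{for some }n'=n/N+O(1).
\]
If $m/n\in\Theta$ and $n$ is large, then $m'/n'\in\Theta'$. So \eqref{eq:largeR}, with $R^N$ in place of $R$, yields
\[
\sigma_{n,m}(\tilde c)\ge e^{\eta_0n/(4N)}R^{-n-m}.
\]
Since $1/N\ge\log R/(2\log R_0)$, the theorem holds with $\eta=\min\{\eta_0/3,\ \eta_0/(8\log R_0)\}$.
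\end{proof}

\section{Proof of Theorem \ref{thm:3}}
\label{sec:proof3}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\varrho'>\varrho$, and consider the sequence $c_k=2^kc_k(f)$. By \eqref{eq:faber},
\[
M(r)\le2\max_{|w|=4r}|f(\Psi(w))|\le\exp\big(O(r^{\varrho'})\big).
\]
Taking $r=n^{1/\varrho'}$ in \eqref{eq:horn}, we obtain \eqref{eq:H1} with $L(n)=\log n$ and $b=1/\varrho'$. Suppose that $a>0$ and $\log\rho_{n,m_n}\ge-an\log n$ for all large $n$. Then \eqref{eq:H2} follows exactly as in Section \ref{sec:proof1}, and Theorem \ref{thm:aux} gives $a\ge(1+\theta)/\varrho'$. Letting $\varrho'\to\varrho$ proves \eqref{eq:entire}.

For sharpness, apply Section \ref{sec:random} to the atoms $\omega_kz^k$, where $\omega_k=(k+1)^{-k/\varrho}$. This sequence is decreasing, so by Lemma \ref{lem:logder} every coefficient of $Q_{n,m}^2$ is almost surely $O(T^7/\omega_T)$. Put $f=\sum\xi_k\omega_kF_k$. Lemma \ref{lem:inverse} with $R=1$ and Lemma \ref{lem:compare} give
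\[
\rho_{n,m}(f;E)\ge C^{-1}(n+m+1)^{-9}\,\omega_{n+m+1},\qquad n\ge m\ge0.
\]
Thus the lower limit in \eqref{eq:entire} is at least $-(1+\theta)/\varrho$ for every ray sequence. By \eqref{eq:faber}, $|F_k(z)|\le C^{k+1}(1+|z|)^k$, so $f$ is entire of order at most $\varrho$. By the first part of the theorem, its order cannot be smaller.
\end{proof}

\end{document}
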